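\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\wt}{\widetilde}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gN}{\mathfrak N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real defect subspaces]
{Real defect subspaces of the maximal dimension.
A short proof of Mogilevskii's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a simple symmetric operator with deficiency indices $(d,d)$,
$d<\infty$, and let $\dim\Ker(A^*-\la)=d$ for all but countably many $\la$ in
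an open interval $I$. By a theorem of Mogilevskii, the spectrum of each
self-adjoint extension of $A$ is pure point and nowhere dense in $I$. We derive
both conclusions from one fact: up to a countable set, $I$ is covered by a
sequence of compact sets with zero spectral projections. This fact follows from
a dimension count and the Cauchy--Schwarz inequality. The only substantial
results used are the spectral theorem and the Baire category theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a closed densely defined simple symmetric operator in a Hilbert
space $\gH$, with deficiency indices $n_+(A)=n_-(A)=d<\infty$. At a real point
$\la$ the defect subspace $\gN_\la(A)=\Ker(A^*-\la)$ has dimension at most $d$.
Suppose that this bound is attained on an open interval $I$, in the sense that
\begin{equation}\label{hyp}
\dim\gN_\la(A)=d\quad\text{for all $\la\in I$ outside an at most countable set.}
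\end{equation}
Mogilevskii \cite[Theorem 3.5]{Mog} proved that every self-adjoint extension
$\wt A$ of $A$ then has the following property:

\smallskip
(s) the continuous spectrum of $\wt A$ does not meet $I$, and the whole
spectrum of $\wt A$ is nowhere dense in $I$.
\smallskip

\noindent The purpose of this paper is to give an elementary proof of this
theorem in its full generality (see Theorem \ref{main}).

The question comes from differential operators, for which $\gN_\la(A)$ is a
space of square integrable solutions. It was treated by Hartman and Wintner
\cite{HW} for Sturm--Liouville operators, and by Weidmann \cite{Wei} for
operators of higher order with a regular endpoint and minimal deficiency
indices. Sun, Wang and Zettl \cite{SWZ} obtained (s) for a suitable extension
in the case of intermediate indices. The spectrum in $I$ need not be discrete,
as was shown by Remling \cite{Rem}; see also
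\cite[Propositions 3.6 and 4.3]{Mog}.

The proof in \cite{Mog} passes to a boundary triplet and its Weyl function
$M(\cdot)$. A criterion of Malamud \cite{Mal} turns \eqref{hyp} into a
condition on the boundary behavior of $M(\cdot)$. Two results of Brasche,
Malamud and Neidhardt \cite{BMN} then exclude continuous spectrum and relate
the measure representing $M(\cdot)$ to the spectral measure of $\wt A$. Nowhere
density needs a further argument, for which \cite{Mog} refers to
\cite[Theorem 11.7]{Wei}. The closest later work known to us is that of Ruiz
Caballero \cite{Ruiz}, who extends to finite deficiency indices the theorem on
forbidden energies of del Rio, Makarov and Simon \cite{DMS} (see also Gordon
\cite{Gor}). It too depends on Weyl functions and on the boundary theory of
matrix Nevanlinna functions.

Our proof uses none of these tools, and it needs neither a generating subspace
nor a functional model. We write $\cD(A)$ as the kernel of a linear map
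$\Gamma$ on $\cD(\wt A)$ and consider the inequality
\[
|\Gamma f|\le C\,\|(\wt A-\la)f\|,\qquad f\in\cD(\wt A).
\]
By linear algebra it holds with some $C$ at all but countably many $\la\in I$.
For fixed $C$ it defines a closed set of points $\la$, and a one-line estimate
shows that this set has zero spectral projection. The two halves of (s) now
follow from countable additivity and from Baire's theorem, respectively.

Two of the ideas are borrowed. Exhausting the set of good points by closed sets
and applying Baire's theorem is the device used in \cite[Theorem 2.1]{DMS} and
\cite{Ruiz} for the function $\int(t-\la)^{-2}d\mu(t)$. The subdivision in
Lemma \ref{null} is an operator form of the familiar argument that a measure
with $\mu(J)\le C|J|^2$ for all intervals $J$ is zero. A principle of the same
kind underlies the theorem that $\bigcap_{z\in\bC}\cR(T-z)=\{0\}$ for a bounded
normal operator $T$; see Putnam \cite{Put} and Pt\'ak and Vrbov\'a \cite{PV}.
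What we add is to apply these ideas directly to the inequality above. No result
of the papers just cited is used in the proof.

\section{Preliminaries}

Hilbert spaces are separable, as in \cite{Mog}. The symbols $\cD(T)$, $\cR(T)$,
$\Ker T$, $\rho(T)$, $\si(T)$ and $\si_p(T)$ stand for the domain, range,
kernel, resolvent set, spectrum and set of eigenvalues of a closed operator
$T$. The set $\hat\rho(T)$ of points of regular type consists of those $\la$
for which $T-\la$ is bounded below or, equivalently, is injective with closed
range. A set is nowhere dense in an open interval $I$ if every nonempty open
subinterval of $I$ contains a nonempty open interval disjoint from this set.

Let $T=T^*$ act in $\gH$, with spectral measure $E(\cdot)$. The set $\si_p(T)$
is at most countable, and $\cR(T-\la)$ is dense for real $\la\notin\si_p(T)$.
An open interval $J$ lies in $\rho(T)$ exactly when $E(J)=0$. If $B$ is a Borel
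subset of $[\la-\delta,\la+\delta]$, then $E(B)\gH\subset\cD(T)$ and
\begin{equation}\label{loc}
\|(T-\la)f\|\le\delta\|f\|,\qquad f\in E(B)\gH.
\end{equation}
The continuous spectrum $\si_c(T)$ is the spectrum of the part of $T$ in
$\gH_c$, the orthogonal complement of all eigenvectors of $T$.

Let $A$ be a closed densely defined symmetric operator in $\gH$. Its defect
subspaces and deficiency indices are
\[
\gN_z(A)=\Ker(A^*-z)=\cR(A-\bar z)^\perp,\qquad n_\pm(A)=\dim\gN_{\pm i}(A).
\]
The operator $A$ is called simple if it has no nonzero reducing subspace in
which its part is self-adjoint. If $n_\pm(A)=d<\infty$, then $A$ has
self-adjoint extensions, and each such extension $\wt A$ satisfies
\begin{equation}\label{dim}
\dim\bigl(\cD(\wt A)/\cD(A)\bigr)=d.
\end{equation}
Indeed, the bijection $\wt A+i:\cD(\wt A)\to\gH$ carries $\cD(A)$ onto the
closed subspace $\cR(A+i)$, whose codimension is $d$.

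\section{Real defect subspaces of the maximal dimension}

Throughout this section $A$ is a closed densely defined simple symmetric
operator in $\gH$ with $n_\pm(A)=d<\infty$, and
\[
\wt\rho(A)=\{\la\in\bR:\dim\gN_\la(A)=d\}.
\]
Let $\wt A$ be any self-adjoint extension of $A$ and let $E(\cdot)$ be its
spectral measure. Using \eqref{dim}, we fix a linear map
$\Gamma:\cD(\wt A)\to\bC^d$ with $\Ker\Gamma=\cD(A)$. For $n\in\bN$ put
\begin{equation}\label{K}
K_n=\bigl\{\la\in[-n,n]:\ |\Gamma f|\le n\|(\wt A-\la)f\|
\ \text{ for all } f\in\cD(\wt A)\bigr\}.
\end{equation}
The set $K_n$ is closed, because $\|(\wt A-\la)f\|$ is continuous in $\la$ for
each $f$.

\begin{proposition}\label{cover}
Every $\la\in\wt\rho(A)\setminus\si_p(\wt A)$ belongs to some $K_n$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto the $d$-dimensional space
$\gN_\la(A)=\cR(A-\la)^\perp$. The map $P(\wt A-\la):\cD(\wt A)\to\gN_\la(A)$
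vanishes on $\cD(A)$, and it is surjective because $\cR(\wt A-\la)$ is dense.
By \eqref{dim} its kernel is exactly $\cD(A)$. Thus $\|P(\wt A-\la)f\|$ and
$|\Gamma f|$ define two norms on the finite dimensional space
$\cD(\wt A)/\cD(A)$. Hence for some $C$
\[
|\Gamma f|\le C\|P(\wt A-\la)f\|\le C\|(\wt A-\la)f\|,\qquad f\in\cD(\wt A),
\]
and $\la\in K_n$ as soon as $n\ge\max\{C,|\la|\}$.
\end{proof}

\begin{lemma}\label{null}
$E(K_n)=0$ for every $n\in\bN$.
\end{lemma}

\begin{proof}
Let $f\in\gH_0:=E(K_n)\gH$. Cut $[-n,n]$ into $N$ disjoint intervals of length
$2n/N$ and let $B_j$ be their nonempty intersections with $K_n$. Choose
$\la_j\in B_j$. The vector $f$ is the orthogonal sum of the at most $N$ vectors
$f_j=E(B_j)f\in\cD(\wt A)$. By \eqref{K}, \eqref{loc} and the Cauchy--Schwarz
inequality,
\[
|\Gamma f|\le\sum_j|\Gamma f_j|\le n\sum_j\|(\wt A-\la_j)f_j\|
\le\frac{2n^2}{N}\sum_j\|f_j\|\le\frac{2n^2}{\sqrt N}\,\|f\|.
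\]
Letting $N\to\infty$ we get $\Gamma f=0$. Thus $\gH_0\subset\cD(A)$. Since
$E(K_n)$ commutes with $\wt A$ and maps into $\cD(A)$, the subspace $\gH_0$
reduces $A$. The part of $A$ in $\gH_0$ is symmetric and everywhere defined,
hence self-adjoint. As $A$ is simple, $\gH_0=\{0\}$.
\end{proof}

We can now prove the main theorem of \cite{Mog}.

\begin{theorem}\label{main}
Let $A$ be a closed densely defined simple symmetric operator with
$n_\pm(A)=d<\infty$. Let $I=(\mu_1,\mu_2)$, where
$-\infty\le\mu_1<\mu_2\le\infty$, and suppose that $I\setminus\wt\rho(A)$ is at
most countable. Then:

1) every self-adjoint extension $\wt A$ of $A$ satisfies
$\si_c(\wt A)\cap I=\emptyset$, and $\si(\wt A)\cap I$ is nowhere dense in $I$;

2) $I\setminus\hat\rho(A)$ is nowhere dense in $I$.
\end{theorem}

\begin{proof}
1) By Proposition \ref{cover} the set $X=I\setminus\bigcup_nK_n$ is contained
in $(I\setminus\wt\rho(A))\cup\si_p(\wt A)$, so it is at most countable. By
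Lemma \ref{null},
\[
E(I)f=\sum_{\la\in X}E(\{\la\})f,\qquad f\in\gH.
\]
Hence $E(I)$ vanishes on $\gH_c$. Since $I$ is open,
$\si_c(\wt A)\cap I=\emptyset$.

Any nonempty open interval $J\subset I$ is covered by the countably many closed
sets $K_n$, $n\in\bN$, and $\{\la\}$, $\la\in X$. By Baire's theorem one of
them, necessarily some $K_n$, contains a nonempty open interval $J'\subset J$.
Then $E(J')=0$, that is, $J'\cap\si(\wt A)=\emptyset$.

2) Take any self-adjoint extension $\wt A$. Since
$\rho(\wt A)\subset\hat\rho(A)$, the set $I\setminus\hat\rho(A)$ is contained
in $\si(\wt A)\cap I$, and 1) applies.
\end{proof}

\begin{remark}
Proposition \ref{cover} and Lemma \ref{null} do not involve the hypothesis
\eqref{hyp}. The Baire argument therefore gives both assertions on nowhere
density whenever $I\setminus\wt\rho(A)$ is of the first category: one covers
$X$ by countably many closed nowhere dense sets instead of by points.
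\end{remark}

\section{Differential operators}

For completeness we recall how Theorem \ref{main} yields
\cite[Theorem 4.1]{Mog}. The reduction is Mogilevskii's, and nothing in this
section is needed for Section 3.

Let $l[y]$ be a formally self-adjoint differential expression of even order on
$(a,b)$, $-\infty\le a<b\le\infty$, with matrix coefficients subject to the
usual local integrability conditions (see \cite[Section 4]{Mog} and
\cite{Wei}). Fix $c\in(a,b)$. Let $L_0$, $L_{a0}$ and $L_{b0}$ be the closed
minimal operators of $l[y]$ in the spaces of vector functions $L_2(a,b)$,
$L_2(a,c)$ and $L_2(c,b)$. We use the following standard facts
\cite{Wei,Gil}. These operators are densely defined and symmetric, and
$L_{a0}\oplus L_{b0}\subset L_0$. Their defect subspaces at $\la$ are the finite
dimensional spaces of solutions of
\begin{equation}\label{ode}
l[y]=\la y
\end{equation}
that are square integrable on the respective intervals. Finally, $L_{a0}$ and
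$L_{b0}$ are simple, because $c$ is a regular endpoint.

\begin{theorem}
Let $n_\pm(L_{a0})=d_a$ and $n_\pm(L_{b0})=d_b$. Suppose that, for all but
countably many $\la$ in an open interval $I$, the spaces of solutions of
\eqref{ode} in $L_2(a,c)$ and in $L_2(c,b)$ have dimensions $d_a$ and $d_b$,
respectively. Then every self-adjoint extension $\wt A$ of $L_0$ has the
property {\rm(s)}.
\end{theorem}

\begin{proof}
The operator $A=L_{a0}\oplus L_{b0}$ is simple, and
$\gN_z(A)=\gN_z(L_{a0})\oplus\gN_z(L_{b0})$ for all $z\in\bC$. Hence
$n_\pm(A)=d_a+d_b$, and \eqref{hyp} holds with $d=d_a+d_b$. Since
$A\subset L_0\subset\wt A$, Theorem \ref{main} applies.
\end{proof}

\end{document}
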